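# Sharp forms of the Smith–Spronk criterion for norm continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Spronk proved that a unitary representation $\pi$ is norm continuous if $x\mapsto\int f(s)\pi(s)x\pi(s)^*ds$ lies in a Haagerup tensor product for one $f\in L^1(G)$ with $\int f\neq0$. We replace completely bounded approximation by operator-norm approximation, compute the distance to the elementary operators, and obtain the sharp lower bound $|\int f|$ when $\pi$ is not norm continuous. We then weaken both hypotheses on $f$. On compact connected Lie groups we determine all functions for which the criterion holds, with the best constant for each. On all abelian groups and all connected Lie groups we determine all probability measures for which it holds.

## 1. Known and new results

Let $G$ be a locally compact group. Representations are unitary and strongly continuous. For a representation $\pi$ on $H$ and $\mu\in M(G)$, put
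$$\Gamma_\pi(\mu)(x)=\int_G\pi(s)x\pi(s)^*\,d\mu(s)\quad(x\in B(H)),\qquad C^*_\pi=\overline{\pi(L^1(G))}.$$
We write $\mu_c$ and $\mu_{ac}$ for the continuous and absolutely continuous parts of $\mu$.

Let $\mathcal E$ be the algebra of elementary operators $x\mapsto\sum_{k=1}^m a_kxb_k$, with $a_k,b_k\in B(H)$. Put
$$d(T)=\inf_{S\in\mathcal E}\|T-S\|,\qquad d_{cb}(T)=\inf_{S\in\mathcal E}\|T-S\|_{cb}.$$
Thus $d\le d_{cb}$, and $d_{cb}(T)=0$ means $T\in B(H)\otimes^hB(H)$.

### What was known

Smith and Spronk [SS, Theorem 3.7] proved that the following are equivalent:

1. $\pi$ is norm continuous;
2. $\Gamma_\pi(L^1(G))\subset C^*_\pi\otimes^hC^*_\pi$;
3. $\Gamma_\pi(f)\in C^*_\pi\otimes^hC^*_\pi$ for some $f\in L^1(G)$ with $\int f\ne0$.

By the slice map results of [Sm], $C^*_\pi$ may be replaced here by $B(H)$. If $\pi$ is norm continuous, then $d_{cb}(\Gamma_\pi(\mu))=0$ for all $\mu$ [SS, Proposition 3.5]. On the circle, the hypothesis $\int f\ne0$ cannot be dropped [SS, Example 4.5]. I know of no later strengthening of this theorem. Other characterisations of norm continuity for compact groups appear in [Ch].

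The condition $d=0$ is strictly weaker than $d_{cb}=0$, as an example of Saar shows (see [JLTT]). Magajna [Ma, Lemma 2.3] obtained an operator-norm lower bound of $1/5$ for approximating long sums $\sum e_ixf_i$, with orthogonal positive coefficients of norm one, by elementary operators of fixed length.

### What is new

For non-discrete $G$, say that $\mu$ **detects norm continuity** if $d(\Gamma_\pi(\mu))=0$ forces $\pi$ to be norm continuous. Define the **gap**
$$\gamma(\mu)=\inf\{d(\Gamma_\pi(\mu)):\pi\text{ is not norm continuous}\}.$$

**Theorem A.** Let $f\in L^1(G)$, and let $(e_\alpha)$ be an approximate unit of positive contractions for $C^*_\pi$. Then
$$d(\Gamma_\pi(f))=\lim_\alpha\ \sup_{\|x\|\le1}\|(1-e_\alpha)\Gamma_\pi(f)(x)(1-e_\alpha)\|.$$
If $\pi$ is not norm continuous, then
$$d(\Gamma_\pi(f))\ge\Big|\int f\Big|.$$
If $G$ is abelian and non-discrete, then $\gamma(f)=|\int f|$ for every $f$.

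For a probability density $f$, the distance is therefore either $0$ or $1$. A single $S\in\mathcal E$ with $\|\Gamma_\pi(f)-S\|<1$ forces norm continuity.

The next result involves no group. We write $p^\perp=1-p$.

**Theorem B.** Let $V:H\to H\otimes\mathcal K$ be bounded and $T(x)=V^*(x\otimes1)V$. Let $(Q_i)$ be a net of finite-rank projections on $\mathcal K$ increasing to $1$. Then
$$d(T)=d_{cb}(T)=\lim_i\|(1\otimes Q_i^\perp)V\|^2.$$

Every normal completely positive map on $B(H)$ has this form. For $T(x)=\sum a_nxa_n^*$, the common value is $\lim_m\|\sum_{n>m}a_na_n^*\|$.

Now let $G\neq\{e\}$ be a connected Lie group with Lie algebra $\mathfrak g$. For $\ell\in\mathfrak g^*$, put $q_\ell(s)=\ell\circ\operatorname{Ad}(s)$. For a coadjoint orbit $\mathcal O$, put
$$\|\mu\|_{\mathcal O}=\sup_{\ell\in\mathcal O}\|(q_\ell)_*\mu\|_{M(\mathfrak g^*)}.$$
Then $|\mu(G)|\le\|\mu\|_{\mathcal O}\le\|\mu\|$.

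**Theorem C.** Let $G\ne\{e\}$ be a connected Lie group.

(a) If $\pi$ is not norm continuous, there is an orbit $\mathcal O\ne\{0\}$ such that $d(\Gamma_\pi(f))\ge\|f\|_{\mathcal O}$ for all $f\in L^1(G)$.

(b) If moreover $\mathfrak g$ is simple, then $\|\mu_c\|_{\mathcal O}\le d(\Gamma_\pi(\mu))\le\|\mu_c\|$ for all $\mu\in M(G)$.

(c) If $G$ is compact, then for each $\mathcal O\neq\{0\}$ there is a representation $\pi$, not norm continuous, with $d_{cb}(\Gamma_\pi(f))\le\|f\|_{\mathcal O}$ for all $f\in L^1(G)$. Hence
$$\gamma(f)=\min_{\mathcal O\ne\{0\}}\|f\|_{\mathcal O},$$
and $f$ detects norm continuity exactly when this number is positive.

For $G=SO(3)$, the number $\|\mu\|_{\mathcal O}$ is the norm of convolution by $\mu$ on $C(S^2)$, which contains every irreducible representation. So for *every complex measure* $\mu$ on $SO(3)$,
$$d(\Gamma_\pi(\mu))=0\iff \pi\text{ is norm continuous or }\mu\text{ is discrete}.$$

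Finally, let $\mu$ be a probability measure. Let $\operatorname{Ch}(G)$ be the locally compact group of continuous homomorphisms $G\to\mathbb T$, and put
$$\hat\mu(\chi)=\int\chi\,d\mu,\qquad r=\limsup_{\chi\to\infty}|\hat\mu(\chi)|.$$
Set $r=0$ if $\operatorname{Ch}(G)$ is compact. The inequality $r<1$ is Cramér's condition.

For a connected Lie group, let $\mathfrak s_1,\dots,\mathfrak s_k$ be the simple quotients of $\mathfrak g$, that is, the simple factors of $\mathfrak g$ modulo its radical. Let $G_j$ and $\mu_j$ be the images of $G$ and $\mu$ under the adjoint action on $\mathfrak s_j$. Put
$$\kappa=\min\{1-r,\ \|(\mu_1)_c\|,\dots,\|(\mu_k)_c\|\}.$$

**Theorem D.** Let $\mu$ be a probability measure on a non-discrete group $G$.

(a) Always $\gamma(\mu)\ge\|\mu_{ac}\|$.

(b) If $G$ is abelian, then $1-r\le\gamma(\mu)\le1-r^2$, and $\mu$ detects norm continuity if and only if $r<1$.

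(c) If $G$ is a connected Lie group, then $\kappa/4\le\gamma(\mu)\le2\kappa$. The measure $\mu$ detects norm continuity if and only if $r<1$ and no $\mu_j$ is discrete. If $G$ is semisimple, then $\gamma(\mu)=\kappa$.

For example, the middle-thirds Cantor measure on $\mathbb R$ detects norm continuity: $|\hat\mu(t)|=\prod_{k\ge1}|\cos(t/3^k)|$ gives $r\le2^{-1/2}$.

I do not claim that C(a) is sharp for non-compact groups, or that the constants $1/4$ and $2$ are optimal.

## 2. Lower bounds in the operator norm

Given vectors $\xi_1,\dots,\xi_N$ and $\theta\in\{\pm1\}^N$, write $\xi_\theta=N^{-1/2}\sum\theta_n\xi_n$. The symbol $\mathbb E$ denotes the average over $\theta$, and $vv^*$ denotes the operator $\langle\cdot,v\rangle v$.

**Lemma 1.** Let $S\in\mathcal E$ and $\varepsilon>0$. There is a constant $C$ such that, for every $N$ and all orthonormal $\xi_1,\dots,\xi_N$, there are projections $p_\theta$ with
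$$\|S(xp_\theta^\perp)\xi_\theta\|\le\varepsilon\|x\|\quad(x\in B(H)),\qquad\|\mathbb E\,p_\theta\|\le C/N.$$

*Proof.* Write $S(x)=\sum a_kxb_k$, and choose $\delta>0$ with $\delta\sum\|a_k\|\le\varepsilon$. Let $p_\theta$ be the spectral projection of $B_\theta=\sum_k(b_k\xi_\theta)(b_k\xi_\theta)^*$ for $(\delta^2,\infty)$. Then
$$\|p_\theta^\perp b_k\xi_\theta\|^2\le\|p_\theta^\perp B_\theta p_\theta^\perp\|\le\delta^2,$$
which gives the first inequality. Also $p_\theta\le\delta^{-2}B_\theta$ and $\mathbb E\,\xi_\theta\xi_\theta^*\le N^{-1}1$. So $C=\delta^{-2}\sum\|b_k\|^2$ works. ∎

### Proof of Theorem B

Let $\tau$ be the decreasing limit of $\|(1\otimes Q_i^\perp)V\|$. The map $x\mapsto V^*(x\otimes Q_i)V$ is elementary, and its difference from $T$ has cb norm $\|(1\otimes Q_i^\perp)V\|^2$. Hence $d_{cb}(T)\le\tau^2$.

Let $0<c<\tau$. We construct orthonormal vectors $\xi_n$ and mutually orthogonal projections $R_n$, each a difference of two $Q_i$, with $\|(1\otimes R_n)V\xi_n\|>c$.

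At stage $n$, let $P$ project onto the span of the earlier vectors. Since $P$ has finite rank, $\|(1\otimes Q_i^\perp)VP\|\to0$. So there are a $Q_i$ dominating the earlier $R_m$ and a unit vector $\xi_n\perp PH$ with $\|(1\otimes Q_i^\perp)V\xi_n\|>c$. Take $R_n=Q_j-Q_i$ with $j$ large.

Let $u_n$ be the normalisation of $(1\otimes R_n)V\xi_n$. Fix $S\in\mathcal E$, $\varepsilon>0$ and $N$, and apply Lemma 1. We have $\mathbb E\langle V\xi_\theta,u_\theta\rangle>c$. Orthogonality of the $R_n$ gives
$$\mathbb E\|(p_\theta\otimes1)u_\theta\|^2=\frac1N\sum_n\langle(\mathbb E\,p_\theta\otimes1)u_n,u_n\rangle\le C/N.$$
Since $\|u_\theta\|=1$,
$$\mathbb E\|(p_\theta^\perp\otimes1)V\xi_\theta\|\ge\operatorname{Re}\mathbb E\langle V\xi_\theta,(p_\theta^\perp\otimes1)u_\theta\rangle\ge c-\|V\|\sqrt{C/N}.$$
For large $N$ and a suitable $\theta$, it follows that
$$\|T-S\|\ge|\langle(T-S)(p_\theta^\perp)\xi_\theta,\xi_\theta\rangle|\ge\big(c-\|V\|\sqrt{C/N}\big)^2-\varepsilon.$$
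Let $N\to\infty$, then $\varepsilon\to0$ and $c\to\tau$. This gives $d(T)\ge\tau^2$. ∎

### Complex measures

Call a net $(\xi_\alpha)$ of unit vectors **$\mu$-dispersive** if
$$\Big\|\int g(s)\pi(s)^*\xi_\alpha\,d|\mu|(s)\Big\|\to0\qquad\text{for every }g\in L^2(|\mu|).$$

**Proposition 2.** If $(\xi_\alpha)$ and $(\eta_\alpha)$ are $\mu$-dispersive and $\|x_\alpha\|\le1$, then
$$d(\Gamma_\pi(\mu))\ge\limsup_\alpha|\langle\Gamma_\pi(\mu)(x_\alpha)\xi_\alpha,\eta_\alpha\rangle|.$$

*Proof.* We may assume $\|\mu\|=1$. Write $\mu=\varphi|\mu|$ with $|\varphi|=1$. Define an isometry
$$V:H\to H\otimes L^2(|\mu|),\qquad(V\xi)(s)=\pi(s)^*\xi,\tag{1}$$
and normal functionals
$$\omega_{\xi,\eta}(x)=\langle\Gamma_\pi(\mu)(x)\xi,\eta\rangle=\langle(x\otimes\varphi)V\xi,V\eta\rangle.$$

For each fixed $w\in H\otimes L^2(|\mu|)$, we have $\sup_{\|x\|\le1}|\langle(x\otimes1)V\xi_\alpha,w\rangle|\to0$. For elementary tensors this follows from dispersiveness, and the general case follows by density. The same holds for $\eta_\alpha$. Hence both nets are weakly null, and
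$$\|\omega_{\xi_\alpha,\zeta}\|\to0,\qquad\|\omega_{\zeta,\eta_\alpha}\|\to0\qquad(\zeta\in H).\tag{2}$$

If $P$ is a finite-rank projection, then $(P\otimes1)V$ is compact, because its squared Hilbert–Schmidt norm is at most $\operatorname{rank}P$. Therefore
$$\sup_{\|x\|\le1}|\omega_{\xi_\alpha,\eta_\alpha}(x-P^\perp xP^\perp)|\le\|(P\otimes1)V\xi_\alpha\|+\|(P\otimes1)V\eta_\alpha\|\to0.\tag{3}$$

Let $c>0$ be smaller than the limsup in the statement, and fix $N$. We construct orthonormal families $(\xi_n)_{n\le N}$ and $(\eta_n)_{n\le N}$, mutually orthogonal finite-rank projections $R_n$ on $H$, and contractions $y_n=R_ny_nR_n$, such that
$$\omega_{\xi_n,\eta_n}(y_n)>c,\qquad\|\omega_{\xi_n,\eta_m}\|<N^{-2},\qquad|\omega_{\xi_n,\eta_n}(y_m)|<N^{-2}\quad(m\ne n).\tag{4}$$

At stage $n$, choose a finite-rank projection $P$ whose range contains $\xi_m$, $\eta_m$ and $R_mH$ for all $m<n$, and such that $\|(P^\perp\otimes1)V\xi_m\|<N^{-2}$ for $m<n$. Since the nets are weakly null, a perturbation tending to zero in norm lets us assume $\xi_\alpha,\eta_\alpha\perp PH$.

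By (2) and (3), there is an $\alpha$ for which $\xi_n=\xi_\alpha$ and $\eta_n=\eta_\alpha$ satisfy the inequalities in (4) that do not involve $y_n$, and also
$$|\omega_{\xi_n,\eta_n}(P^\perp x_\alpha P^\perp)|>c.$$
By normality, $P^\perp$ can be replaced here by a finite-rank projection $R_n\le P^\perp$. Let $y_n$ be a suitable unimodular multiple of $R_nx_\alpha R_n$. The choice of $P$ gives $|\omega_{\xi_m,\eta_m}(y_n)|<N^{-2}$ for $m<n$. This completes the construction.

Put $y=\sum y_n$ and $\omega=N^{-1}\sum\omega_{\xi_n,\eta_n}$. Then $\|y\|\le1$, and (4) gives
$$|\omega(y)|\ge c-1/N,\qquad\|\omega_{\xi_\theta,\eta_\theta}-\omega\|\le1/N\quad\text{for all }\theta.$$
Given $S\in\mathcal E$ and $\varepsilon>0$, apply Lemma 1. The functional $z\mapsto\omega(yz)$ has the form $\phi_1-\phi_2+i\phi_3-i\phi_4$, with $\phi_j\ge0$ and $\sum\|\phi_j\|\le2$. Hence $\mathbb E|\omega(yp_\theta)|\le2C/N$. For some $\theta$, therefore,
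$$\|\Gamma_\pi(\mu)-S\|\ge|\langle(\Gamma_\pi(\mu)-S)(yp_\theta^\perp)\xi_\theta,\eta_\theta\rangle|\ge c-\frac{2+2C}{N}-\varepsilon.$$
Since $C$ does not depend on $N$, the result follows. ∎

## 3. Proof of Theorem A

Write $T=\Gamma_\pi(f)$ and $T_\alpha(x)=(1-e_\alpha)T(x)(1-e_\alpha)$.

**Upper bound.** Let $a\in C^*_\pi$. Translation is continuous in $L^1(G)$, so $s\mapsto a\pi(s)$ is norm continuous. Approximate this function in $L^1(|f|ds;B(H))$ by simple functions $\sum_ja_j1_{B_j}$. The map $x\mapsto aT(x)$ is then approximated in norm by the elementary operators
$$x\mapsto\sum_ja_jx\int_{B_j}f(s)\pi(s)^*ds.$$
Likewise, $x\mapsto T(x)a$ is a norm limit of elementary operators. Hence $d(T-T_\alpha)=0$, and $d(T)\le\|T_\alpha\|$ for every $\alpha$.

**Lower bound.** Let $0<c<\limsup\|T_\alpha\|$. On a cofinal set of indices, choose contractions $x_\alpha$ and unit vectors $\xi'_\alpha,\eta'_\alpha$ with
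$$|\langle T(x_\alpha)(1-e_\alpha)\xi'_\alpha,(1-e_\alpha)\eta'_\alpha\rangle|>c.$$
The norms of $(1-e_\alpha)\xi'_\alpha$ and $(1-e_\alpha)\eta'_\alpha$ lie in $[c/\|f\|_1,1]$. Their normalisations are $f$-dispersive, because each $a=\int g(s)\pi(s)^*|f(s)|ds$ lies in $C^*_\pi$ and so $\|a(1-e_\alpha)\|\to0$. Proposition 2 gives $d(T)\ge c$. This proves the formula.

**The gap.** As in [SS], we evaluate at the identity. If $\pi$ is not norm continuous, then $1\notin C^*_\pi$, by the continuity of $s\mapsto a\pi(s)$ noted above. So $e_\alpha$ is not invertible, and $\|1-e_\alpha\|=1$. Thus $\|T_\alpha\|\ge\|T_\alpha(1)\|=|\int f|$.

**Abelian groups.** For any $G$ and $E\subset\operatorname{Ch}(G)$, put $\pi_E=\bigoplus_{\chi\in E}\chi$. By Ascoli's theorem, $\pi_E$ is norm continuous exactly when $E$ is relatively compact.

Let $G$ be abelian and non-discrete, and let $U$ be a compact neighbourhood of $1$ in the non-compact group $\operatorname{Ch}(G)$. By the Riemann–Lebesgue lemma, we can choose $E=\{\chi_n\}$ with
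$$\chi_n\notin\chi_mU,\qquad|\hat f(\chi_n\bar\chi_m)|+|\hat f(\chi_m\bar\chi_n)|<2^{-n}\qquad(m<n).$$
Then $\pi_E$ is not norm continuous, and $\Gamma_{\pi_E}(f)$ is Schur multiplication by $[\hat f(\chi_n\bar\chi_m)]$. Its off-diagonal part is an absolutely convergent sum of elementary operators. Its diagonal part has norm $|\int f|$. ∎

## 4. Wave packets

In this section $G$ is a connected Lie group and $\mathfrak n$ is an ideal of $\mathfrak g$. The group acts on $\mathfrak n^*$ on the right by $\ell s=\ell\circ\operatorname{Ad}(s)$.

A **packet** with frequency $\ell\in\mathfrak n^*$ and scales $h_n>0$ is a sequence of unit vectors $\xi_n$ such that
$$\langle\pi(\exp h_nX)\xi_n,\xi_n\rangle\to e^{i\ell(X)}\qquad(X\in\mathfrak n).$$
Equivalently, $\|\pi(\exp h_nX)\xi_n-e^{i\ell(X)}\xi_n\|\to0$. This notion is modelled on Howe's wave front set [Ho]. We use two properties.

* The sequence $(\pi(s)^*\xi_n)$ is a packet with the same scales and frequency $\ell s$.
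* Packets with the same scales and different frequencies satisfy $\langle\xi_n,\xi'_n\rangle\to0$. Indeed, for a suitable $X$ they are approximate eigenvectors of the same unitaries with different eigenvalues.

The next proof adapts Zalcman's idea of rescaling at a maximum [Za].

**Lemma 3.** Suppose that $X\mapsto\pi(\exp X)$, $X\in\mathfrak n$, is not norm continuous at $0$. Then there is a packet with non-zero frequency in $\mathfrak n^*$ and scales tending to $0$.

*Proof.* Fix a norm on $\mathfrak n$. For a smooth unit vector $\zeta$, put
$$m(\zeta)=\sup_{X\in\mathfrak n\setminus\{0\}}|X|^{-1/2}\|\pi(\exp X)\zeta-\zeta\|.$$
The expression tends to zero at $0$ and at infinity, so the supremum is attained. Smooth vectors are dense, so the hypothesis gives $\zeta_n$ with $m_n=m(\zeta_n)\to\infty$.

Let $Y_n$ attain the supremum. Then $h_n:=|Y_n|\le4m_n^{-2}\to0$. Put
$$\eta_n=\frac{(\pi(\exp Y_n)-1)\zeta_n}{m_nh_n^{1/2}},\qquad U_n(X)=\pi(\exp h_nX),\qquad\phi_n(X)=\langle U_n(X)\eta_n,\eta_n\rangle.$$
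The $\eta_n$ are unit vectors. The definition of $m_n$, applied to $2Y_n$, gives $\|(1+\pi(\exp Y_n))\eta_n\|\le\sqrt2$. Hence
$$\operatorname{Re}\phi_n(Y_n/h_n)\le0.\tag{5}$$
We also have $U_n(X)\pi(\exp Y_n)=\pi(\exp Y_n)U_n(e^{-\operatorname{ad}Y_n}X)$. So for large $n$ and all $X\in\mathfrak n$,
$$\|U_n(X)\eta_n-\eta_n\|\le|e^{-\operatorname{ad}Y_n}X|^{1/2}+|X|^{1/2}\le3|X|^{1/2}.\tag{6}$$

By the Baker–Campbell–Hausdorff formula, $U_n(-\sum X_j)U_n(X_1)\cdots U_n(X_k)=U_n(Z_n)$, where $Z_n\in\mathfrak n$ tends to $0$ locally uniformly in $(X_1,\dots,X_k)$. Thus (6) gives, locally uniformly,
$$\|U_n(X_1)\cdots U_n(X_k)\eta_n-U_n(X_1+\dots+X_k)\eta_n\|\to0.\tag{7}$$
In particular $|\phi_n(X+Y)-\phi_n(X)|\le3|Y|^{1/2}+o(1)$ locally uniformly. By the Arzelà–Ascoli theorem, we may assume that $\phi_n\to\phi$ locally uniformly.

By (7), $\phi$ is positive definite on the additive group $\mathfrak n$. Bochner's theorem gives $\phi(X)=\int e^{i\ell'(X)}d\beta(\ell')$ for a probability measure $\beta$ on $\mathfrak n^*$. By (5), $\beta\ne\delta_0$. Choose $\ell\ne0$ in its support.

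For a trigonometric polynomial $p(\ell')=\sum c_je^{i\ell'(X_j)}$, put $\eta_n^p=\sum c_jU_n(X_j)\eta_n$. By (7), locally uniformly in $X$,
$$\langle U_n(X)\eta_n^p,\eta_n^p\rangle\to\int e^{i\ell'(X)}|p(\ell')|^2d\beta(\ell').$$
Trigonometric polynomials are dense in $L^2(\beta)$. Choose $p_k$ within $1/k$ of the $L^2(\beta)$-normalised indicator of the ball of radius $1/k$ about $\ell$. The corresponding integrals tend to $e^{i\ell(X)}$ locally uniformly. If $n_k\to\infty$ fast enough, the normalisations of $\eta_{n_k}^{p_k}$ form the required packet. ∎

**Lemma 4.** Let $(\xi_n)$ be a packet with frequency $\ell\in\mathfrak n^*$. Let $N$ be the closed normal subgroup fixing every point of the orbit $\ell G$. If $|\mu|$ vanishes on every coset of $N$, then $(\pi(g)^*\xi_n)$ is $\mu$-dispersive for Haar-almost every $g$.

*Proof.* For $|\mu|\times|\mu|$-almost every $(s,t)$, we have $st^{-1}\notin N$. For such a pair, the real analytic map $g\mapsto\ell gs-\ell gt$ is not identically zero, so its zero set is Haar-null.

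By Fubini's theorem, almost every $g$ satisfies $\ell gs\ne\ell gt$ for almost every $(s,t)$. For such $g$,
$$\langle\pi(gs)^*\xi_n,\pi(gt)^*\xi_n\rangle\to0\qquad\text{for almost every }(s,t).$$
Expand the squared norm in the definition of dispersiveness as a double integral, and apply dominated convergence. ∎

**Lemma 5.** If a packet $(\xi_n)$ with frequency $\ell\in\mathfrak g^*$ is $\mu$-dispersive, then $d(\Gamma_\pi(\mu))\ge\|(q_\ell)_*\mu\|$.

*Proof.* Use a basis $X_1,\dots,X_m$ of $\mathfrak g$ to identify $\mathfrak g^*$ with $\mathbb R^m$, and write $\pi(\exp tX_j)=e^{itA_j}$. Partition $\mathbb R$ into finitely many intervals so that the resulting boxes $I=I_1\times\dots\times I_m$ have $(q_\ell)_*|\mu|$-null boundaries. Given scalars with $|c_I|\le1$, put
$$W_{I,n}=1_{I_m}(h_nA_m)\cdots1_{I_1}(h_nA_1),\qquad x_n=\sum_Ic_IW_{I,n}^*W_{I,n}.$$
Summing successively over $I_m,\dots,I_1$ gives $\sum_IW_{I,n}^*W_{I,n}=1$. So $\|x_n\|\le1$.

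Suppose that $\ell s$ lies in the interior of $I$. By Lévy's continuity theorem, the spectral distribution of $h_nA_j$ in the vector $\pi(s)^*\xi_n$ converges to the point mass at $(\ell s)(X_j)$. Thus each factor of $W_{I,n}$ asymptotically fixes this vector, and $\|W_{I,n}\pi(s)^*\xi_n\|\to1$. It follows that $\langle x_n\pi(s)^*\xi_n,\pi(s)^*\xi_n\rangle\to c_I$.

Dominated convergence and Proposition 2 now give
$$d(\Gamma_\pi(\mu))\ge\Big|\sum_Ic_I\,((q_\ell)_*\mu)(I)\Big|.$$
Such step functions $\sum c_I1_I$ uniformly approximate every function in the unit ball of $C_0(\mathbb R^m)$, which proves the lemma. ∎

## 5. Proof of Theorem C

**(a)** Apply Lemma 3 with $\mathfrak n=\mathfrak g$, and let $\mathcal O$ be the orbit of the resulting frequency. Every $\ell\in\mathcal O$ is then the frequency of a packet $(\xi_n)$ with $h_n\to0$. Choose $X$ with $e^{i\ell(X)}=-1$. For $a\in C^*_\pi$,
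$$2\|a\xi_n\|\le\|a-a\pi(\exp h_nX)\|+o(1)\to0.$$
So the packet is $f$-dispersive for every $f\in L^1(G)$, and Lemma 5 applies.

**(b)** The discrete part of $\mu$ contributes an absolutely convergent sum of elementary operators. Hence $d(\Gamma_\pi(\mu))=d(\Gamma_\pi(\mu_c))\le\|\mu_c\|$.

Since $\mathfrak g$ is simple, $\mathcal O$ spans $\mathfrak g^*$. The group $N$ of Lemma 4 is therefore the centre of $G$, which is countable, so $|\mu_c|$ vanishes on its cosets. Lemmas 4 and 5 give
$$d(\Gamma_\pi(\mu_c))\ge\|(q_\ell)_*\mu_c\|$$
for a dense set of $\ell\in\mathcal O$. The right side is lower semicontinuous in $\ell$: it is the supremum of $|\int\phi(\ell s)\,d\mu_c(s)|$ over the unit ball of $C_0(\mathfrak g^*)$. So the inequality holds for all $\ell\in\mathcal O$.

**(c)** We combine the use of squares in [SS, Example 4.5] with Berezin quantisation, as presented by Rieffel [Ri].

The orbit $\mathcal O$ meets one relatively open face of the closed dominant Weyl chamber. All points of this face have the same stabiliser $L$, so $\mathcal O\cong G/L$. There are finitely many faces, so the minimum in the statement exists. By definition, $\|f\|_{\mathcal O}$ is the norm on $C(G/L)$ of the operator
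$$(\Lambda(f)\phi)(gL)=\int f(s)\phi(s^{-1}gL)\,ds.$$

The face is a non-zero rational cone, so it contains a non-zero weight $\lambda$. Let $(\pi_n,H_n)$ be the irreducible representation of highest weight $n\lambda$, with unit highest weight vector $v_n=v_1^{\otimes n}$. The stabiliser of the line $\mathbb Cv_1$ is $L$. With normalised Haar measure, define equivariant unital completely positive maps
$$\sigma_n:B(H_n)\to C(G/L),\qquad\sigma_n(x)(gL)=\langle x\pi_n(g)v_n,\pi_n(g)v_n\rangle,$$
$$\tau_n:C(G/L)\to B(H_n),\qquad\tau_n(\phi)=\dim H_n\int\phi(gL)\,\pi_n(g)v_nv_n^*\pi_n(g)^*dg.$$

The map $\sigma_n$ is injective because $v_n\otimes\bar v_n$ is cyclic in $H_n\otimes\overline{H_n}$. Indeed, lowering operators generate $H_n\otimes\bar v_n$ from it, and raising operators then generate everything. Also,
$$\sigma_n\tau_n\phi(gL)=\int\phi(gkL)\,(\dim H_n)\,|\langle\pi_1(k)v_1,v_1\rangle|^{2n}dk.$$
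These probability densities concentrate at $L$, so $\sigma_n\tau_n\phi\to\phi$ uniformly.

Suppose first that $f$ is a finite linear combination of matrix coefficients of irreducible representations. There is a finite set $F\subset\widehat G$ such that, in every continuous $G$-module, $f$ maps into the sum of the isotypic components of types in $F$. Let $W$ be this sum in $C(G/L)$. It is finite-dimensional, so $B_n=\sigma_n\tau_n|_W$ tends to $\mathrm{id}_W$ in norm. For large $n$,
$$\Gamma_{\pi_n}(f)=\tau_nB_n^{-1}\Lambda(f)\sigma_n,$$
as one sees by applying the injective map $\sigma_n$ to both sides. For maps into a commutative C\*-algebra the norm equals the cb norm. Therefore
$$\limsup_n\|\Gamma_{\pi_n}(f)\|_{cb}\le\|f\|_{\mathcal O}.\tag{8}$$

Let $\pi=\bigoplus_{k\ge1}\pi_{k^2}$. Its weights are unbounded, so it is not norm continuous. If $\rho\in F$ occurs in $B(H_m,H_n)$, then $\pi_n\subset\rho\otimes\pi_m$. This forces $(n-m)\lambda$ to be a weight of $\rho$, which bounds $|n-m|$. Only finitely many pairs of distinct squares satisfy that bound.

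So $\Gamma_\pi(f)$ annihilates all but finitely many off-diagonal blocks. All blocks are finite-dimensional. For each $k_0$, the normal map $\Gamma_\pi(f)$ therefore differs by an elementary operator from
$$x\mapsto\bigoplus_{k>k_0}\Gamma_{\pi_{k^2}}(f)(x_{kk}).$$
By (8), $d_{cb}(\Gamma_\pi(f))\le\|f\|_{\mathcal O}$. Both sides are continuous in $f\in L^1(G)$, so the inequality holds for all $f$. Together with (a), this proves (c). ∎

## 6. Proof of Theorem D

Fix a probability measure $\mu$, and write $D(\pi)=d(\Gamma_\pi(\mu))$.

We use the following standard facts about weak containment [BHV, Appendix F].

* If $\rho\prec\pi$, then $\|\rho(\nu)\|\le\|\pi(\nu)\|$ for all $\nu\in M(G)$. In particular, $\|\rho(s)-1\|\le\|\pi(s)-1\|$.
* Weak containment is preserved by conjugation and tensor products.
* Every representation is weakly equivalent to the direct sum of the irreducible representations that it weakly contains.

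### A formula for $D$

For a finite Borel partition $\mathcal P$ of $G$, let $Q_{\mathcal P}$ be the conditional expectation on $L^2(\mu)$. Let $\nu_{\mathcal P}$ be the image under $(s,t)\mapsto st^{-1}$ of the probability measure
$$\sum_{B\in\mathcal P,\ \mu(B)>0}\mu(B)^{-1}\,\mu|_B\times\mu|_B.$$
With $V$ as in (1), and $F$ ranging over the $H$-valued functions constant on the cells of $\mathcal P$, we have
$$\begin{aligned}\|(1\otimes Q_{\mathcal P}^\perp)V\xi\|^2&=\min_F\int\|\pi(s)^*\xi-F(s)\|^2d\mu(s)\\&=\langle(1-\pi(\nu_{\mathcal P}))\xi,\xi\rangle=\frac12\int\|\pi(g)\xi-\xi\|^2d\nu_{\mathcal P}(g).\end{aligned}\tag{9}$$
Theorem B gives $D(\pi)=\lim_{\mathcal P}\|1-\pi(\nu_{\mathcal P})\|$, the limit being taken under refinement. The three expressions in (9) yield, respectively,
$$0\le\mu'\le\mu\ \Longrightarrow\ d(\Gamma_\pi(\mu'))\le D(\pi),\tag{10}$$
$$\rho\prec\pi\ \Longrightarrow\ D(\rho)\le D(\pi),\tag{11}$$
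$$D(\pi\otimes\bar\pi)\le4D(\pi).\tag{12}$$
For (10), note that the first equality in (9) holds for every positive measure. For (12), apply Minkowski's inequality in $L^2(\nu_{\mathcal P})$ to
$$\|(\pi(g)\otimes\bar\pi(g))\zeta-\zeta\|\le\|(\pi(g)\otimes1)\zeta-\zeta\|+\|(1\otimes\bar\pi(g))\zeta-\zeta\|.$$

Part (a) follows from (10) and Theorem A.

### Sums of characters

**Lemma 6.** Let $G$ be any locally compact group and $E\subset\operatorname{Ch}(G)$. If $\pi_E$ is not norm continuous, then $D(\pi_E)\ge1-r$. If $\operatorname{Ch}(G)$ is not compact, there is such an $E$ with $D(\pi_E)\le1-r^2$.

*Proof.* The formula for $D$ gives $D(\pi_E)=\lim_{\mathcal P}\sup_{\chi\in E}\|Q_{\mathcal P}^\perp\chi\|_{L^2(\mu)}^2$.

If $E$ is not relatively compact, choose a net $\chi_\alpha\to\infty$ in $E$ converging weakly to some $g\in L^2(\mu)$. For every character $\chi$,
$$|\langle g,\chi\rangle|=\lim|\hat\mu(\chi_\alpha\bar\chi)|\le r.$$
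Hence $\|g\|^2=\lim\langle g,\chi_\alpha\rangle\le r$. Since $Q_{\mathcal P}$ has finite rank,
$$\|Q_{\mathcal P}^\perp\chi_\alpha\|^2\to1-\|Q_{\mathcal P}g\|^2\ge1-r.$$

For the second assertion, fix a compact neighbourhood $U$ of $1$ in $\operatorname{Ch}(G)$. Choose $E=\{\chi_n\}$ with $\chi_n\notin\bigcup_{m<n}\chi_mU$ and $|\hat\mu(\chi_n)|>r-1/n$. The number $\|Q_{\mathcal P}^\perp\chi_n\|^2$ is always at most $1-|\hat\mu(\chi_n)|^2$, and for fixed $n$ it tends to $0$ under refinement. So $D(\pi_E)\le1-r^2$. ∎

Every representation of an abelian group is weakly equivalent to some $\pi_E$. Thus Lemma 6 and (11) prove (b).

### Connected Lie groups

First, there is a representation, not norm continuous, with $D\le2\kappa$.

* If $\kappa=1$, take the regular representation of $G$.
* If $\kappa=1-r<1$, use Lemma 6.
* If $\kappa=\|(\mu_j)_c\|$, take the regular representation of $G_j$. It has $D\le\kappa$.

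This proves the upper bound, and shows that $\mu$ does not detect norm continuity when $\kappa=0$. From now on assume $\kappa>0$.

**Step 1.** *If $N\ne G$ is a closed normal subgroup, the cosets of $N$ of positive measure have total mass at most $1-\kappa$.*

If $G/N$ is not solvable, one of the maps $G\to G_j$ factors through $G/N$. The claim then follows from $\|(\mu_j)_c\|\ge\kappa$.

If $G/N$ is solvable, there is a surjective character $\chi:G\to\mathbb T$ trivial on $N$. Let $\nu=\chi_*\mu$, and let $a$ be the mass of its discrete part $\nu_d$. It suffices to show $a\le r$, which follows by a classical argument. By almost periodicity, the integers $k$ with $|\hat\nu_d(k)|>a-\varepsilon$ form a relatively dense set. By Wiener's lemma, $\hat\nu_c(k)\to0$ outside a set of density zero. Hence $|\hat\mu(\chi^k)|>a-2\varepsilon$ for infinitely many $k$. Since $\chi^k\to\infty$ as $|k|\to\infty$, we get $a\le r$.

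**Step 2.** *If $D(\rho)<\kappa$, then the frequency of every packet in $\rho$, for every ideal $\mathfrak n$, is fixed by $G$.*

Otherwise the subgroup $N$ of Lemma 4 is proper. Let $\mu'$ be the restriction of $\mu$ to the complement of the cosets of $N$ of positive measure. Lemma 4 provides a $\mu'$-dispersive sequence. Now (10), Proposition 2 with $x_\alpha=1$, and Step 1 give
$$D(\rho)\ge d(\Gamma_\rho(\mu'))\ge\|\mu'\|\ge\kappa,$$
a contradiction.

If $G$ is semisimple, then $r=0$ and $\mathfrak g^*$ has no non-zero fixed point. Lemma 3, Step 2 and the examples above then give $\gamma(\mu)=\kappa$.

**Step 3.** *Let $D(\rho)<\kappa$, and let $\mathfrak k_\rho$ be the Lie algebra of $\ker\rho$. If $\mathfrak a$ is an ideal with $[\mathfrak a,\mathfrak a]\subset\mathfrak k_\rho$, then $[\mathfrak g,\mathfrak a]\subset\mathfrak k_\rho$.*

The map $X\mapsto\rho(\exp X)$ is a representation of the additive group $\mathfrak a$. Each $\ell\in\mathfrak a^*$ in the support of its spectral measure is the frequency of a packet with $h_n=1$: take unit vectors in the spectral subspaces of balls shrinking to $\ell$. By Step 2, every such $\ell$ vanishes on $[\mathfrak g,\mathfrak a]$. Hence $\rho(\exp X)=1$ for all $X\in[\mathfrak g,\mathfrak a]$.

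Now suppose $D(\pi)<\kappa/4$. It remains to prove that $\pi$ is norm continuous. Passing from $G$ to $G/\ker\pi$ does not decrease $\kappa$: the character group becomes a closed subgroup of $\operatorname{Ch}(G)$, and no new simple quotients appear. So we may assume that $\pi$ is faithful. By (11) and (12), every representation weakly contained in $\pi$ or in $\pi\otimes\bar\pi$ has $D<\kappa$.

**Step 4.** *The radical $\mathfrak r$ of $\mathfrak g$ is central.*

Let $\rho\prec\pi$ be irreducible. The ideal $\mathfrak p=\mathfrak k_{\rho\otimes\bar\rho}$ consists of the $X$ for which all $\rho(\exp tX)$ are scalar. By Schur's lemma,
$$\mathfrak p=\{X:[\mathfrak g,X]\subset\mathfrak k_\rho\}.$$

Suppose that $\mathfrak g/\mathfrak p$ has a non-zero abelian ideal $\mathfrak a/\mathfrak p$. Step 3 for $\rho\otimes\bar\rho$ gives $[\mathfrak g,\mathfrak a]\subset\mathfrak p$. Choose $X\in\mathfrak a\setminus\mathfrak p$. Then $\mathfrak b=\mathbb RX+\mathfrak p$ is an ideal, and
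$$[\mathfrak b,\mathfrak b]\subset[\mathfrak g,\mathfrak p]\subset\mathfrak k_\rho.$$
Step 3 for $\rho$ gives $[\mathfrak g,X]\subset\mathfrak k_\rho$. So $X\in\mathfrak p$, a contradiction.

Thus $\mathfrak g/\mathfrak p$ is semisimple or zero, and $\mathfrak r\subset\mathfrak p$. Since $\pi$ is faithful, the irreducible $\rho\prec\pi$ separate the points of $G$. Hence $\mathfrak r$ is central.

**Step 5.** *The representation $\pi$ is norm continuous.*

By Step 4, $\mathfrak g=\mathfrak s\oplus\mathfrak r$, where $\mathfrak s$ is a semisimple ideal or zero. There is no non-zero fixed point in $\mathfrak s^*$. By Lemma 3 and Step 2, $\pi$ is therefore norm continuous on the analytic subgroup $K$ with Lie algebra $\mathfrak s$. Then $\|d\pi(X)\|$ is an Ad-invariant norm on $\mathfrak s$. So $\mathfrak s$ is of compact type, and $K$ is compact by Weyl's theorem.

Let $\rho\prec\pi$ be irreducible. It is scalar on $\exp\mathfrak r$, and $G=K\exp\mathfrak r$, so $\rho|_K$ is irreducible. The inequality $\|d\rho(X)\|\le\|d\pi(X)\|$ on $\mathfrak s$ bounds its highest weight. Hence only finitely many classes of restrictions $\rho|_K$ occur. Two such representations with equivalent restrictions differ, up to equivalence, by a character of $G$.

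Consequently $\pi$ is weakly equivalent to a finite sum
$$\bigoplus_j\pi_{E_j}\otimes\rho_j,$$
where $E_j\subset\operatorname{Ch}(G)$ and each $\rho_j\prec\pi$ is finite-dimensional. Since
$$\pi_{E_j}\subset\pi_{E_j}\otimes\rho_j\otimes\bar\rho_j\prec\pi\otimes\bar\pi,$$
we have $D(\pi_{E_j})<\kappa\le1-r$. By Lemma 6, each $\pi_{E_j}$ is norm continuous. So the finite sum is norm continuous, and hence so is $\pi$.

This proves $\gamma(\mu)\ge\kappa/4$ and completes the proof of Theorem D. ∎
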